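# Counting the modes of thermal and squeezed light with multiplexed on-off detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of counting the modes of a thermal state with $N$ multiplexed on-off detectors. The state has at most $M$ modes, whose unknown and generally unequal populations lie in a known interval. We find the optimal number of pulses, up to a constant factor, for an error proportional to $M$. For exact counting the optimal number is $\exp[\Theta(\ln^2M)]$, and we find the leading constant in the exponent. The lower bounds cover unbalanced detectors, settings adapted between pulses, and ideal photon counters. We also show that, at a fixed transmission, a number of detectors logarithmic in $M$ is necessary and sufficient, again with the exact constant. The bounds on the number of pulses extend to the Schmidt modes of twin beams.

## 1. Introduction

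Multi-mode thermal light and twin beams are standard resources in quantum imaging and metrology, and the number of occupied modes is one of their basic parameters. Such light is often measured with multiplexed on-off detectors [1,2], which saturate and do not distinguish between modes.

Chrapkiewicz [3] derived the moments of counts for thermal states with equally populated modes, and proposed using them to determine the number of modes. For unequal populations, two moments give only an effective number. The same is true of the correlation function $g^{(2)}$ [4], which can be estimated directly from counts [5]. Fits to higher-order statistics have recovered up to ten modes [6–8].

The strongest general guarantee known to us is due to Avagyan, Knill and Glancy [9]. They show that the exact probabilities of $0,\dots,8M$ photons determine the covariance spectrum of any $M$-mode Gaussian state. They leave open how many samples are needed.

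In this paper we answer that question for the number of modes of thermal states and twin beams with populations in an interval $[a,b]$. Let $\cosh\theta=(b+a)/(b-a)$ and $\Lambda=M^2/\min\{N,M,Mb\}$. We prove three results, each with matching upper and lower bounds.

1. An error $\varepsilon M$ costs $\Theta(\Lambda^K/M^2)$ pulses. The integer $K$ jumps at the thresholds $\varepsilon=1/(1+\cosh K\theta)$.
2. Exact counting costs $\exp[(1+o(1))\,\theta^{-1}\ln M\ln\Lambda]$ pulses.
3. At a fixed transmission, the exact counts statistics determines the number of modes once $N$ exceeds an explicit multiple of $\ln M$, and no smaller multiple suffices.

Several tools are borrowed. No-click probabilities at variable attenuation were used in Ref. [10]. Pairing a Chebyshev estimator with a moment-matching lower bound follows the work of Wu and Yang on support size [11], and Chebyshev polynomials are also used to estimate matrix rank [12]. Section 4B is a variant of equal-weight quadrature, which goes back to Chebyshev and Bernstein. Section 5 uses the classical Chebyshev–Markov rational functions [13].

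## 2. Detector counting properties

A thermal state of $m$ modes is specified by its mean photon numbers $\mu_1,\dots,\mu_m$, which we call its spectrum. The quantum efficiency is included in the $\mu_i$. The total photon number $n$ satisfies

$$\langle(1-x)^n\rangle=G(x)=\prod_{i=1}^m\frac1{1+\mu_ix},\qquad L(x)\equiv-\ln G(x)=\sum_{i=1}^m\ln(1+\mu_ix).\tag{1}$$

A spectrum is *admissible* if $1\le m\le M$ and $a\le\mu_i\le b$, where $M$ and $0<a<b$ are known. Some lower cutoff is unavoidable, since no finite experiment detects an arbitrarily weak mode. We assume $Mb\ge1$.

A *balanced detector* consists of an attenuator of transmission $\tau$ followed by an equal splitting onto $N$ on-off detectors, without dark counts or cross talk. Any given $\ell$ of them all stay dark with probability $G(\tau\ell/N)$. Inclusion–exclusion gives the known probability of $k$ counts [2],

$$c_k=\binom Nk\sum_{j=0}^k(-1)^j\binom kj\,G\!\left(\tau\frac{N-k+j}N\right).\tag{2}$$

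For equal $\mu_i$, this is the distribution whose moments were found in Ref. [3].

Our estimator uses only this device. Our lower bounds allow a general *array*, in which each photon triggers a random subset of the $N$ detectors, independently of its mode and of the other photons. The law of this subset is arbitrary. It may be changed between pulses on the basis of earlier results, and the full pattern of clicks is recorded. We write $N=\infty$ for an ideal photon counter, which can simulate every array.

Let $\mathcal R(\Delta)$ be the smallest number of pulses with which some procedure returns $\hat m$ such that $|\hat m-m|\le\Delta$ with probability at least $2/3$, for every admissible spectrum. We shall express it through

$$\cosh\theta=\frac{b+a}{b-a},\qquad \varepsilon_K=\frac1{1+\cosh K\theta},\qquad N_*=\min\{N,M,Mb\},\qquad \Lambda=\frac{M^2}{N_*}.\tag{3}$$

Note that $1\le N_*\le M$, so $M\le\Lambda\le M^2$.

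## 3. Counts statistics on a single detector

We first find a range of $x$ in which $G(x)$ can be measured with bounded relative noise. Here $N$ is finite, since an ideal counter can simulate $N=M$. Put

$$h=\frac{\sqrt{N_*}}{Mb}=\frac1{b\sqrt\Lambda},\qquad \ell=\left\lceil\frac N{\sqrt{N_*}}\right\rceil\le N .$$

For $0<x\le h$, set $\tau=xN/\ell$. This is allowed because $\tau\le N_*/(Mb)\le1$. From the number of counts $k$ we form

$$Y=\binom{N-k}{\ell}\Big/\binom N\ell .\tag{4}$$

This is the fraction of $\ell$-element sets of detectors that stayed dark, so $\langle Y\rangle=G(\tau\ell/N)=G(x)$.

Let $I$ be the size of the intersection of two independent random $\ell$-element sets. Then $\langle Y^2\rangle=\mathbb E\,G(2x-xI/\ell)$. Equation (1) gives

$$2L(x)-L(2x)\le Mb^2x^2\le1,\qquad L(2x)-L(2x-xI/\ell)\le uI,$$

where $u=\sqrt{N_*}/\ell\le1$. Any $j$ given detectors lie in a random set with probability at most $(\ell/N)^j$. Expanding $[1+(e^u-1)]^I$ therefore yields

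$$\mathbb E\,e^{uI}\le\left[1+(e^u-1)\frac\ell N\right]^\ell\le e^{(e-1)u\ell^2/N}\le e^{2(e-1)},$$

because $\ell\le2N/\sqrt{N_*}$. Hence

$$\langle Y^2\rangle\le e^{2e-1}G(x)^2<85\,G(x)^2.\tag{5}$$

Now take $K$ values of $x$ in $(0,h]$ and $0<\delta\le1/2$. Average $Y$ over $\lceil255K/\delta^2\rceil$ pulses at each value. By Chebyshev's inequality, with probability at least $2/3$ all $K$ averages have relative error at most $\delta$. Taking logarithms, we obtain all $K$ values of $L(x)$ to within $2\delta$ from at most $256K^2/\delta^2$ pulses.

## 4. Multi-mode thermal states of light

### A. An estimator of the number of modes

The function $L$ is a sum over modes. We therefore seek a combination of the functions $\ln(1+x_j\mu)$ that is close to $1$ on $[a,b]$. Let $K\ge2$ and $x_j=jh/K$ for $j=1,\dots,K$. With $T_K$ the Chebyshev polynomial, define

$$t(\mu)=T_K\!\left(\frac{b+a-2\mu}{b-a}\right),\qquad W(\mu)=\prod_{j=1}^K\frac1{1+x_j\mu},\qquad \Phi(\mu)=W(a)+\int_a^\mu t'(u)W(u)\,du .$$

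Since $t(a)=1$, integration by parts gives $\Phi(\mu)=t(\mu)W(\mu)-\int_a^\mu tW'\,du$. On $[a,b]$ we have $|t|\le1$ and $W$ decreases, so $|\Phi|\le W(a)$ there. On $[0,a]$ the function $t$ decreases from $\cosh K\theta$ to $1$, and $W\ge W(a)$. Thus $\Phi(0)\ge W(a)\cosh K\theta$.

The function $F=\Phi/\Phi(0)$ consequently satisfies $F(0)=1$ and $|F|\le1/\cosh K\theta$ on $[a,b]$. Its derivative is a rational function that vanishes at infinity and has simple poles at $-1/x_j$. Partial fractions give

$$F(\mu)=1-\sum_{j=1}^Kw_j\ln(1+x_j\mu),\qquad w_j=-\frac{t'(-1/x_j)}{\Phi(0)\,x_j\prod_{i\ne j}(1-i/j)}.\tag{6}$$

Summing over the modes, we find that $S=\sum_jw_jL(x_j)$ obeys $|S-m|\le m/\cosh K\theta$. It follows that

$$\left|(1-\varepsilon_K)S+\varepsilon_KM-m\right|\le\varepsilon_KM.\tag{7}$$

Our estimator is $\hat m=(1-\varepsilon_K)\hat S+\varepsilon_KM$, where $\hat S$ uses the measured values of $L(x_j)$.

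To control the noise we bound the weights. All zeros of $t'$ lie in $[a,b]$, and $x_jb\le1$. Therefore

$$|t'(-1/x_j)|\le\frac K2\left(\frac4{b-a}\right)^K\left(\frac2{x_j}\right)^{K-1}.$$

We also have $\prod_{i\ne j}|1-i/j|=K!/[\binom Kjj^K]$, $\Phi(0)\ge2^{-K}$ and $K^K/K!\le e^K$. These give

$$\sum_j|w_j|\le K\,(A\sqrt\Lambda)^K,\qquad A=\frac{32eb}{b-a}.$$

For $\varepsilon_KM<\Delta\le M$, apply Section 3 with $2\delta=(\Delta-\varepsilon_KM)/[K(A\sqrt\Lambda)^K]\le1$. Together with Eq. (7), this proves

$$\mathcal R(\Delta)\le\frac{2^{10}K^4(A^2\Lambda)^K}{(\Delta-\varepsilon_KM)^2}.\tag{8}$$

### B. States with equal low moments

For any integers $K\ge2$ and $D\ge1$, we now construct two spectra $\mu$ and $\nu$ in $[a,b]$ such that

$$\sum_iP(\mu_i)-\sum_iP(\nu_i)=D\,P(0)\quad\text{for all polynomials $P$ of degree below }K.\tag{9}$$

Their numbers of modes then differ by $D$, while their power sums of orders $1,\dots,K-1$ agree.

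We work in the variable $y=(b+a-2\mu)/(b-a)$. The interval becomes $[-1,1]$, and $\mu=0$ becomes $y_*=\cosh\theta$. Lagrange interpolation at $y_j=\cos[j\pi/(K-1)]$, $j=0,\dots,K-1$, gives weights $\sigma_j$ of sign $(-1)^j$ with $\sum_j\sigma_jP(y_j)=P(y_*)$. The choices $P=1$ and $P=T_{K-1}$ show that the positive weights sum to $1/(2\varepsilon_{K-1})$.

Multiplicities of modes must be integers. Rounding down the partial sums of $D\sigma_j$ gives integers $m_j$ with $|m_j-D\sigma_j|<1$ and $\sum_jm_j=D$. The rounding leaves errors

$$e_q=\sum_j(D\sigma_j-m_j)T_q(y_j),\qquad |e_q|\le K,\qquad q=1,\dots,K-1.$$

We remove these errors exactly with a few additional modes. Let $r=3K^2$, and define $v_q$ by

$$1+\sum_{q=1}^{K-1}v_qz^q=\exp\left(-\frac2r\sum_{q=1}^{K-1}\frac{e_qz^q}q\right)+O(z^K).$$

Then $\sum_q|v_q|\le e^{2/3}-1<1$. The polynomial $Q=T_K+\sum_qv_qT_{K-q}$ therefore alternates in sign at the $K+1$ extremal points of $T_K$. It has $K$ zeros $u_1,\dots,u_K$ in $(-1,1)$, and

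$$\prod_{j=1}^K(1-2u_jz+z^2)=2z^KQ\!\left(\frac{z+z^{-1}}2\right)=1+\sum_{q=1}^{K-1}v_qz^q+O(z^K).$$

Take logarithms and use $\ln(1-2uz+z^2)=-2\sum_{q\ge1}T_q(u)z^q/q$. This gives $\sum_jT_q(u_j)=e_q/r$ for $1\le q<K$. The same calculation with $v_q=0$ shows that these sums vanish for the zeros of $T_K$.

Let the first spectrum contain $m_j$ copies of each $y_j$ with $m_j>0$, and $r$ copies of each zero of $Q$. Let the second contain $|m_j|$ copies of each $y_j$ with $m_j<0$, and $r$ copies of each zero of $T_K$. Equation (9) then holds for $1,T_1,\dots,T_{K-1}$, and hence for all $P$. Each spectrum has at most

$$\frac D{2\varepsilon_{K-1}}+4K^3\tag{10}$$

modes.

### C. Distance between the counts statistics

Add to both spectra two blocks, each consisting of $B\ge K$ modes of population $b$. Suppose that both resulting spectra have at most $M$ modes. We bound the squared Hellinger distance $H^2=\sum(\sqrt{P_\mu}-\sqrt{P_\nu})^2$ between the outcomes of one pulse.

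**Ideal counter.** First omit one of the two blocks, and count the remaining photons after a transmission $\tau>0$. The generating function of the photon number is $G(x)$ with $x=\tau(1-z)$. In the variable $\xi=bx/(1+bx)$,

$$\ln(1+\mu x)=\sum_{q\ge1}\left[1-(1-\mu/b)^q\right]\frac{\xi^q}q .$$

The series converges uniformly for $|z|\le1$. Its $q$th coefficient lies in $[0,1/q]$, and is a polynomial in $\mu$ of degree $q$ that vanishes at $0$. By Eq. (9),

$$\varphi\equiv\ln G_\mu-\ln G_\nu=\sum_{q\ge K}\varphi_q\xi^q,\qquad|\varphi_q|\le M/q .$$

Put $\beta=\tau b$ and $\gamma=\beta/(1+\beta)$. One block has the negative binomial distribution $\pi_\beta(n)$, with generating function $(1+bx)^{-B}$. Let $g_q(n)$ be the sequence with generating function $\xi^q(1+bx)^{-B}$. With $(B)_q$ the Pochhammer symbol, the binomial series gives, for small $u$ and $v$,

$$\sum_{q\ge0}\frac{(B)_q}{q!}u^qg_q=\pi_{\beta(1-u)},\qquad \sum_n\frac{\pi_{\beta(1-u)}(n)\,\pi_{\beta(1-v)}(n)}{\pi_\beta(n)}=(1-\gamma uv)^{-B}.$$

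Comparing coefficients yields the orthogonality relation of the Meixner polynomials,

$$\sum_n\frac{g_q(n)g_{q'}(n)}{\pi_\beta(n)}=\delta_{qq'}\frac{q!}{(B)_q}\gamma^q .$$

The ratio $q!/(B)_q$ does not increase with $q$, and $\sum_{q\ge2}q^{-2}<1$. For $g=\sum_{q\ge K}\varphi_qg_q$ we thus obtain

$$\sum_n\frac{g(n)^2}{\pi_\beta(n)}\le M^2\left(\frac{K\gamma}B\right)^K.\tag{11}$$

Now join the two distributions by the path $P_\lambda$ with generating function $G_\mu^\lambda G_\nu^{1-\lambda}$, $0\le\lambda\le1$. Each $P_\lambda$ is a convolution of negative binomial distributions and contains the common block. Hence $P_\lambda=\pi_\beta*\tilde P_\lambda$ for some probability distribution $\tilde P_\lambda$, and $\partial_\lambda P_\lambda=g*\tilde P_\lambda$.

By the Cauchy–Schwarz inequality, $\sum_n(\partial_\lambda P_\lambda)^2/P_\lambda$ is at most the left side of Eq. (11). Integrating $\partial_\lambda\sqrt{P_\lambda}$ and using the same inequality again gives

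$$H^2\le\frac{M^2}4\left(\frac{K\gamma}B\right)^K,\qquad\gamma\le\min\{1,\tau b\}.\tag{12}$$

**Array of on-off detectors.** The other block accounts for saturation. Let $s_i$ be the probability that a photon triggers detector $i$. Imagine that the photons of this block arrive first, and reveal to the observer the set $\mathcal D$ of detectors that they leave dark. Revealing it can only increase $H^2$. The law of $\mathcal D$ is the same for both spectra, and $\Pr(i\in\mathcal D)=(1+bs_i)^{-B}$.

Given $\mathcal D$, a remaining photon matters only if it triggers a detector in $\mathcal D$. This happens with probability $\tau_{\mathcal D}\le\sum_{i\in\mathcal D}s_i$. The final pattern can be simulated from the number of such photons, without knowing the spectrum. So $H^2$ is at most the average over $\mathcal D$ of the bound (12) with $\tau=\tau_{\mathcal D}$.

By convexity and the inequality $(1+y)^B\ge\binom BKy^K\ge(By/K)^K$,

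$$\mathbb E\,\gamma^K\le N^{K-1}\sum_{i=1}^N\frac{(bs_i)^K}{(1+bs_i)^B}\le\left(\frac{NK}B\right)^K .$$

Also $\gamma\le\min\{1,b\}$, and therefore $\mathbb E\,\gamma^K\le(KN_*/B)^K$. For every array,

$$H^2\le\frac{M^2}4\left(\frac{K^2N_*}{B^2}\right)^K.\tag{13}$$

For $N=\infty$ the same bound follows directly from Eq. (12).

**Many pulses.** We finish with the standard two-point argument [14]. The affinity $\sum\sqrt{P_\mu P_\nu}$ of one pulse is $1-H^2/2$, and Eq. (13) holds for every setting. Summing over the outcomes from the last pulse to the first shows that $\mathcal R$ adaptive pulses have squared Hellinger distance at most $\mathcal R$ times the right side of Eq. (13).

If $D>2\Delta$, a successful estimator separates the two spectra. Their total variation distance, and hence their Hellinger distance, is then at least $1/3$. We conclude that

$$\mathcal R(\Delta)\ge\frac4{9M^2}\left(\frac{B^2\Lambda}{K^2M^2}\right)^K\quad\text{if}\quad D>2\Delta,\quad B\ge K,\quad\frac D{2\varepsilon_{K-1}}+4K^3+2B\le M.\tag{14}$$

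### D. Optimal number of pulses

Let $\varepsilon_K<\varepsilon<\varepsilon_{K-1}$ and $\Delta=\varepsilon M$. For large $M$, the conditions in Eq. (14) hold with $D=\lfloor2\varepsilon M\rfloor+1$ and $B=\lfloor(1-\varepsilon/\varepsilon_{K-1})M/3\rfloor$. The bounds (8) and (14) then match.

**Result 1.** *Let $K\ge2$ and $\varepsilon_K<\varepsilon<\varepsilon_{K-1}$. There are positive constants $c$, $C$ and $M_0$, depending only on $\varepsilon$ and $b/a$, such that for all $M\ge M_0$, $b\ge1/M$ and $1\le N\le\infty$,*

$$c\,\frac{M^{2K-2}}{N_*^K}\le\mathcal R(\varepsilon M)\le C\,\frac{M^{2K-2}}{N_*^K}.\tag{15}$$

For example, $b/a=2$ gives the following orders of magnitude when $b$ is fixed.

| Error $\varepsilon$ | $K$ | Pulses for fixed $N$ | Pulses for $N\ge M$ |
|---|---|---|---|
| $1/18<\varepsilon<1/4$ | 2 | $M^2$ | $1$ |
| $1/100<\varepsilon<1/18$ | 3 | $M^4$ | $M$ |
| $1/578<\varepsilon<1/100$ | 4 | $M^6$ | $M^2$ |

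Section 4B with $K=3$ also shows that, for large $M$, the mean and variance of the photon number cannot give an error below the first row, even when they are known exactly.

For exact counting, apply Eq. (8) with $\Delta=1/3$ and the smallest $K\ge2$ such that $\varepsilon_KM\le1/6$, and round $\hat m$. For the converse, apply Eq. (14) with $D=1$, $B=\lfloor M/4\rfloor$ and the largest $K$ such that $\varepsilon_{K-1}M\ge2$. In both cases $K=\theta^{-1}\ln M+O(1)$, and the logarithm of the bound is $K\ln\Lambda+O(K\ln K+\ln M)$. Since $\ln\Lambda\le2\ln M$, we obtain the second result.

**Result 2.** *Uniformly in $b\ge1/M$ and $1\le N\le\infty$, with an implied constant depending only on $b/a$,*

$$\ln\mathcal R(0)=\frac1\theta\,\ln M\,\ln\frac{M^2}{N_*}+O(\ln M\ln\ln M).\tag{16}$$

Thus no polynomial number of pulses counts the modes exactly, even with an ideal counter, while a quasi-polynomial number suffices with one on-off detector and a variable attenuator. For fixed $b$, replacing that detector by an ideal counter halves the exponent.

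## 5. Number of detectors at a fixed transmission

We now fix $\tau$, as in Ref. [3], and suppose that the distribution $c_k$ of a balanced detector is known exactly. By Eqs. (2) and (4), this is equivalent to knowing $G$ at the points $x_j=j\tau/N$, $j=0,\dots,N$. Define

$$\theta(x)=\operatorname{arcosh}\frac{a+b+2abx}{b-a},\qquad\bar\theta=\int_0^1\theta(\tau u)\,du .$$

Let $J=[-1/a,-1/b]$. Define $\psi(x)$ by $(\psi+\psi^{-1})/2=(a+b+2abx)/(b-a)$ and $|\psi|\le1$. Then $\psi(x)=e^{-\theta(x)}$ for $x\ge0$, $\psi(\infty)=0$, and $\psi<0$ for $x<-1/a$. For distinct $y_1,\dots,y_d\ge0$, put

$$\mathcal B(x)=\prod_{j=1}^d\frac{\psi(x)-\psi(y_j)}{1-\psi(y_j)\psi(x)},\qquad U=\frac{\mathcal B+\mathcal B^{-1}}2 .$$

The function $U$ is invariant under $\psi\to1/\psi$. It is therefore a real rational function of $x$, and its only poles are simple poles at the $y_j$. On $J$ it equals $\cos\arg\mathcal B$, so it is bounded by $1$ and takes the values $\pm1$ alternately at $d+1$ points. Moreover, $|U(\infty)|=\cosh\sum_j\theta(y_j)$ and $|U|\le1/|\mathcal B|$.

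**Sufficiency.** Suppose that admissible spectra with $m$ and $m'$ modes have the same $c_k$. By Rolle's theorem,

$$L_\mu'(x)-L_\nu'(x)=\sum_i\frac1{x+1/\mu_i}-\sum_i\frac1{x+1/\nu_i}$$

vanishes at points $y_j\in(x_{j-1},x_j)$, $j=1,\dots,N$. Build $U$ from these points. Then $U(L_\mu'-L_\nu')$ has poles only on $J$, and summing its residues gives

$$(m-m')\,U(\infty)=\sum_iU(-1/\mu_i)-\sum_iU(-1/\nu_i).$$

The right side has modulus at most $2M$, and $\theta(x)$ is increasing. Hence $m=m'$ whenever

$$\cosh\sum_{j=0}^{N-1}\theta(x_j)>2M.\tag{17}$$

The sum is $N\bar\theta+O(1)$.

**Necessity.** Now build $U$ from $x_0,\dots,x_N$, and write $U=U(\infty)+\sum_j\rho_j/(x-x_j)$. For a positive integer $r$, let $f(x)=(1+bx)^{1/r}-1$. For $x\in J$,

$$V(x)\equiv\sum_{j=0}^N\frac{\rho_jf(x_j)}{x-x_j}=\frac1{2\pi i}\oint_\Gamma\frac{U(\zeta)f(\zeta)}{x-\zeta}\,d\zeta,$$

where $\Gamma$ surrounds $[0,\tau]$ and leaves the ray $(-\infty,-1/b]$ outside.

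On this ray and at infinity, the factor of $\mathcal B$ with zero $y$ has modulus at least $e^{-\theta(y)}$. Fix $\delta>0$. By continuity and compactness, the modulus is at least $e^{-\theta(y)-\delta}$ in a neighbourhood of the ray and of infinity, for all $y\in[0,\tau]$. Choose for $\Gamma$ a keyhole contour in this neighbourhood, independent of $N$. On it $f=O(1/r)$, so

$$|V|\le C_\delta\,e^{N(\bar\theta+\delta)}/r\quad\text{on }J .$$

Take the smallest $r$ that makes this bound less than $1$.

Let $\omega=\prod_{j=0}^N(x-x_j)$. The polynomials $p_0=\omega U$ and $p_1=\omega(U+V)$ have degree $N+1$ and change sign $N+1$ times on $J$. Each is therefore proportional to the function $1/G$ of a spectrum of $N+1$ modes in $[a,b]$. By construction,

$$p_1(x_j)^r=(1+bx_j)\,p_0(x_j)^r,\qquad p_1(0)=p_0(0).$$

So $r$ copies of the spectrum of $p_1$ give the same $c_k$ as $r$ copies of the spectrum of $p_0$ together with one mode of population $b$. These states have $r(N+1)$ and $r(N+1)+1$ modes, and $r=O(e^{N(\bar\theta+\delta)})$. As $\delta$ is arbitrary, we obtain the third result.

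**Result 3.** *Fix $a$, $b$, $\tau\in(0,1]$ and $\delta>0$. For all large $M$, the counts statistics of a balanced detector determines the number of modes of every admissible state if $N\ge(1+\delta)\ln M/\bar\theta$. It fails to do so if $N\le(1-\delta)\ln M/\bar\theta$.*

For $b/a=2$ we have $\cosh5\theta=3363$. By Eq. (17), five detectors then suffice for up to 1681 modes, at any transmission.

The restriction to an interval is essential for this logarithmic scaling. For distinct $\nu_i>0$ and small $\delta>0$, the polynomial $\prod_{i=1}^N(1+\nu_ix)+\delta\,\omega(x)$ has $N+1$ negative zeros. It describes $N+1$ modes with the same counts statistics as the $N$ modes $\nu_i$. With unrestricted populations, at least $M$ detectors are therefore needed.

## 6. Counts properties of squeezed states

Consider a twin beam with $m$ Schmidt modes,

$$|\Psi\rangle=\bigotimes_{i=1}^m\sqrt{1-|\zeta_i|^2}\,\sum_{n=0}^\infty\zeta_i^n|nn\rangle,\qquad\mu_i=\frac{|\zeta_i|^2}{1-|\zeta_i|^2}\in[a,b].$$

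The two beams are attenuated and split separately onto $N$ detectors in total, and the joint pattern of clicks is recorded.

The number of pairs obeys Eq. (1). Each pair independently triggers a random subset of the detectors, now with up to two elements. Our definition of an array allows this, so the lower bound (14) holds unchanged.

For the upper bound, place the detectors in one beam, and let its known efficiency $\eta$ satisfy $\eta Mb\ge1$. This beam is thermal, with populations in $[\eta a,\eta b]$. The value of $\theta$ is unchanged, and $\Lambda$ grows by a factor of at most $1/\eta$.

Results 1 and 2 therefore hold for twin beams, with constants that also depend on $\eta$. In particular, the joint statistics studied in Ref. [3], including the Fano factor and the cross-correlation $g^{(2)}$, cannot improve the exponents obtained from one beam.

## 7. Summary

We have found the cost of determining the number of modes of thermal light and twin beams with unknown, unequal populations in a known interval. Equation (15) gives the optimal number of pulses for approximate counting, and Eq. (16) gives it for exact counting. Both are attained by an explicit estimator that needs only a balanced detector and a variable attenuator. At a fixed transmission, $(1+o(1))\ln M/\bar\theta$ detectors are necessary and sufficient for thermal light.

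The constants in Eq. (15) have not been optimized, and the threshold values $\varepsilon=\varepsilon_K$ themselves are not covered. The lower bounds concern passive detection that is insensitive to modes. They do not apply to mode-resolving or homodyne measurements.
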